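# Shock Formation along the Diagonals of a Square Lattice of Acoustic Waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the wave radiated by a point source of small amplitude $\varepsilon$ in a square network of nonlinear acoustic waveguides. Near the lattice diagonals, where the dispersion of the cylindrical Korteweg–de Vries description vanishes, we obtain a Khokhlov–Zabolotskaya equation with delays. It requires no long-wavelength assumption, and we prove an error estimate for it over the nonlinear distance $\varepsilon^{-2}$. In the linear regime it gives a train of echoes whose transverse profiles are squared Hermite functions. We then prove, directly on the network, that every compressive pulse forms a shock, however weak and smooth it is. For a pulse with a ramp onset we determine the asymptotic breaking distance of the front. It exceeds the radial Burgers prediction by a universal factor between 1.2 and 2.

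## I. Introduction

Periodic structure can compete with the steepening of finite-amplitude sound. In a duct loaded with resonators, dispersion turns a steepening pulse into a solitary wave [1]. Computations in layered media indicate that weak waves may avoid shocks for very long times [2]. Whether a given periodic medium admits weak shocks is therefore a real question, and a long-wave model cannot answer it, because a breaking front leaves the long-wave regime.

In two dimensions the answer may depend on direction. Ioannou Sougleridis, Richoux, Achilleos, Theocharis and Frantzeskakis [3] studied the square network of waveguides, building on Refs. [4–6]. They formally derived a cylindrical Korteweg–de Vries (cKdV) equation whose dispersion coefficient is proportional to $1+\cos4\theta$. On the diagonal it becomes the radial Burgers equation. From this they predicted shocks and a breaking radius, and their simulations show steep fronts there.

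The closest rigorous results concern other settings. Direction-dependent ring profiles have been justified for linear waves [7], and the cKdV equation has been justified for a radially symmetric Boussinesq model [8]. Recent studies of two-dimensional mass–spring lattices treat traveling waves and dispersive shocks [9]. We know of no nonlinear error estimate, and no proof of shock formation, for a localized wave in the acoustic network.

Here we work with the monomodal waveguide equations of Ref. [3], without discretizing or homogenizing them, and obtain three results.

1. Near a diagonal, the front obeys a delay equation for pulses of any fixed duration (Theorem 1). The near-diagonal cKdV and radial Burgers equations are its formal long-wave limits.
2. Lattice dispersion cannot prevent shocks. Every compressive pulse forms one within a distance $O(\varepsilon^{-2})$ (Theorem 2).
3. A ramp front breaks at a distance set by a semilinear heat equation. The radial Burgers value is too short, even as $\varepsilon\to0$ (Theorem 3).

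Section II describes the network. Section III introduces the delay equation and states its error estimate. Section IV treats linear waves, shock formation and the breaking distance, and Sec. V concludes. The longer proofs are in the Appendices.

## II. Acoustic square network

### A. Governing equations

Let $d$ be the lattice spacing, $c_0$ the sound speed, $\varrho_0$ the density and $\beta_0$ the nonlinearity coefficient. We measure length, time, pressure and velocity in units of $d$, $d/c_0$, $\varrho_0c_0^2/\beta_0$ and $c_0/\beta_0$. The conservation laws of Ref. [3] in each waveguide become

$$
(p-p^2)_t+v_x=0,\qquad v_t+p_x=0 . \tag{1}
$$

At a junction the pressure is continuous and the four outward velocities sum to zero. At the origin $o$ they sum instead to $4\varepsilon g(t)$, which represents a volume source. For $t<0$ the gas is at rest and $g=0$.

We label the junction $(i,j)$ by its *level* $n=i+j$ and by $m=i-j$, so that $m\equiv n \pmod 2$. The waveguide from $(n,m)$ to $(n+1,m\pm1)$ carries the coordinate $x\in[n,n+1]$ and the label $k=m\pm\frac12$. The diagonal $\theta=\pi/4$ is $m=0$, and the radius there is $x/\sqrt2$. The other diagonals follow by symmetry. The retarded time is $\tau=t-x$, and we call $\tau=0$ the *sonic front*.

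### B. Dispersion relation near the diagonal

For Bloch waves $e^{\mathrm i(an+bm-\omega t)}$, the dispersion relation [3,4] factors as $\cos a\cos b=\cos\omega$. We expand in the transverse wavenumber only, at fixed $\omega\notin\pi\mathbb Z$:

$$
a=\omega-\tfrac12b^2\cot\omega+O(b^4). \tag{2}
$$

Let $z$ denote the delay by one round trip in a waveguide, $zf(\tau)=f(\tau-2)$. Then $\mathrm i\cot\omega$ is the symbol of

$$
\mathcal D=\frac{1+z}{1-z}=1+2\sum_{j\ge1}z^j . \tag{3}
$$

On signals that vanish for $\tau<0$, every power series in $z$ acts as a finite sum.

## III. Theoretical approach

### A. Riemann invariants and the junctions

Put $h=\int_0^p\sqrt{1-2p'}\,dp'$ and $u=(u_+,u_-)$, with $u_\pm=(h\pm v)/2$. For smooth solutions, Eq. (1) reads

$$
\sigma u_t+Ju_x=0,\qquad J=\mathrm{diag}(1,-1),\qquad \sigma=(1-3h)^{1/3}. \tag{4}
$$

Let $H_\alpha$ be the value of $h$ at a junction $\alpha$. Let $I_{\alpha'\alpha}$ be the invariant arriving there from a neighbor $\alpha'$, and $O_{\alpha\alpha'}$ the one leaving toward $\alpha'$. The junction conditions become

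$$
H_\alpha=\tfrac12\sum_{\alpha'}I_{\alpha'\alpha}+\varepsilon g\,\delta_{\alpha o},\qquad O_{\alpha\alpha'}=H_\alpha-I_{\alpha'\alpha}. \tag{5}
$$

They are exactly linear. Without a source they give $\sum O^2=\sum I^2$.

### B. Khokhlov–Zabolotskaya equation with delays

Equations (2) and (4) suggest $p\approx\varepsilon^2U(s,y,\tau)$, with $s=\varepsilon^2x$, $y=\varepsilon k$ and

$$
U_s=UU_\tau+\tfrac12U_{yy}+\sum_{j\ge1}U_{yy}(s,y,\tau-2j),\qquad U|_{s=0}=2g(\tau)\delta(y). \tag{6}
$$

The linear terms equal $\frac12\mathcal DU_{yy}$. Replacing $\mathcal D$ by $\partial_\tau^{-1}$ gives the Khokhlov–Zabolotskaya equation [10]. For $\tau<2$ the sum is absent, and Eq. (6) is a conservation law with transverse diffusion, of the type studied in Ref. [11].

We use the integral form

$$
U(s)=2\Gamma_sg+\int_0^s\Gamma_{s-s'}*(UU_\tau)(s')\,ds',\qquad 
\Gamma_s(y)=\frac{e^{-y^2/(2s\mathcal D)}}{\sqrt{2\pi s\mathcal D}}, \tag{7}
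$$

where $*$ is convolution in $y$ and $\Gamma_s$ is expanded in powers of $z$.

Fix positive $\Theta_0,B,S$ such that $\Theta(s)=\Theta_0-2B\sqrt s$ is positive on $[0,S]$. Consider a solution of Eq. (7) on $0<s\le S$, $\tau\le\Theta(s)$. We call it *regular* if it vanishes for $\tau\le0$, all its $\tau$-derivatives are continuous, and

$$
\sup\sqrt s\,|U|<B,\qquad \|\partial_\tau^iU(s,\cdot,\tau)\|_{L^q}\le C_is^{-\nu_q}\quad(i\ge0,\ q=2,\infty). \tag{8}
$$

Here $\nu_2=\frac14$ and $\nu_\infty=\frac12$. The first condition ensures that no characteristic enters through $\tau=\Theta(s)$.

**Theorem 1.** *Let $g$ be smooth on $\mathbb R$ and vanish for $t\le0$.*

*(i) For every $\Theta_0$ there are $B$ and $S$ for which a regular solution exists.*

*(ii) Let $U$ be any regular solution, with $S$ not necessarily small. For small $\varepsilon$, the network has a smooth solution in the layer $t\le S/\varepsilon^2$, $\tau\le\Theta(\varepsilon^2t)-\varepsilon^{1/4}$. There, for $x\ge1$ and all $k$,*

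$$
\big|p-\varepsilon^2U(\varepsilon^2x,\varepsilon k,\tau)\big|\le C\frac{\varepsilon}{\sqrt x}\Big(\frac1{\sqrt x}+\sqrt\varepsilon\Big), \tag{9}
$$

*with $C$ independent of $\varepsilon$. The same bound holds for $v$.*

At $x\sim\varepsilon^{-2}$ the wave has size $\varepsilon^2$ and the error is $O(\varepsilon^{5/2})$. The proof is in Appendices A and B.

### C. Relation to the cylindrical KdV equation

This subsection is formal and is not used later. For long waves, $\mathcal D=\coth\partial_\tau\approx\partial_\tau^{-1}+\frac13\partial_\tau$. Write Eq. (6) in the variables $x$, $\phi=k/x\approx\pi/4-\theta$ and $\xi=\tau-k^2/2x$. Keeping the leading far-field terms gives

$$
p_x+\frac p{2x}=pp_\xi+\frac{\phi^2}6p_{\xi\xi\xi}. \tag{10}
$$

In these units the dispersion coefficient of Ref. [3] is $(1+\cos4\theta)/48=\phi^2/6+O(\phi^4)$, so the two descriptions agree where they overlap.

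## IV. Linear and nonlinear cylindrical waves

### A. Linear waves: echoes and Hermite profiles

For the linearized network, Lemma 1 of Appendix A gives $p=2\varepsilon\Gamma_x(k)g+O(\varepsilon/x)$, uniformly in $k$ and for bounded $\tau$. Mehler's formula for the normalized Hermite functions $\psi_j$ is

$$
\sum_{j\ge0}z^j\psi_j(\eta)^2=[\pi(1-z^2)]^{-1/2}e^{-\eta^2(1-z)/(1+z)}.
$$

Comparing it with Eq. (7), we find

$$
p=\varepsilon\sqrt{\frac2x}\sum_{j\ge0}\psi_j\Big(\frac k{\sqrt{2x}}\Big)^2\big[g(\tau-2j)-g(\tau-2j-2)\big]+O(\varepsilon/x). \tag{11}
$$

A related product formula for the lattice Green's function is known from the theory of domino tilings [12].

On the diagonal, the leading term is

$$
\varepsilon\sqrt{\frac2{\pi x}}\Big[g(\tau)-g(\tau-2)+\tfrac12g(\tau-4)-\tfrac12g(\tau-6)+\cdots\Big]. \tag{12}
$$

This proves the $x^{-1/2}$ decay predicted in Ref. [3] and expresses the waveform in terms of the source. For large $j$, the $j$th term of Eq. (11) peaks near the turning point $k^2/2x=2j+1$, where $\psi_j$ has an Airy profile. These peaks follow the circular front $\tau\approx k^2/2x$.

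The echo spacing is $2d/c_0$, or about $0.73$ ms for $d=12.5$ cm. The high-amplitude simulation of Ref. [3] shows this time scale on the diagonal, together with a second sharp peak. The comparison is only qualitative, since that simulation used a strong pressure source.

### B. Nonlinear waves: shocks and breaking distance

#### 1. Shock formation

A bounded function $p$ is a *weak solution* on $0\le t\le T$ if

$$
\iint\big[(p-p^2)\chi''\eta-p\,\chi\,\eta''\big]dx\,dt=-4\varepsilon\,\eta(o)\int_0^Tg\chi'\,dt . \tag{13}
$$

Here $\chi(t)$ is any smooth function with $\chi(T)=\chi'(T)=0$. The function $\eta$ has compact support and is $C^2$ on each waveguide. At each junction it is continuous and its outward derivatives sum to zero.

The energy density $\mathcal E=\frac12(p^2+v^2)-\frac23p^3$ has flux $pv$, and $|pv|\le(1+2|p|)\mathcal E$ for small $p$. We call a solution *shock-free* if it is uniformly continuous and creates no energy away from the source. Lipschitz solutions are examples. The usual domain-of-dependence estimate, applied over short time steps, shows that a shock-free solution enters gas at rest with speed at most $1$. It therefore vanishes for $t<x$.

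**Theorem 2.** *Let $\lambda>0$, let $N\ge1/\lambda$ be an integer, and let $g$ be integrable. Put*

$$
T=2N,\qquad M=\big\lceil\pi\sqrt{N\coth\lambda}\,\big\rceil,\qquad g_\lambda=\int_0^Tg(t)\big[e^{-\lambda t}-e^{-\lambda(2T-t)}\big]dt .
$$

*Suppose that*

$$
\varepsilon\,g_\lambda\,\lambda^2\sqrt{N\tanh\lambda}\ \ge\ 133\,(2+\lambda). \tag{14}
$$

*Then every weak solution on $[0,T]$ is nonzero on a set of positive measure ahead of the sonic front, inside the strip $0\le x\le N$, $|k|<M$. In particular, no shock-free solution exists up to time $T$.*

The proof combines a moment argument in the spirit of Sideris [13] with Kaplan's eigenfunction method [14].

*Proof.* Take $\chi=\cosh\lambda(T-t)-1$, so that $\chi''=\lambda^2(\chi+1)$. Define

$$
P=\int_0^T\chi p\,dt+\frac T2,\qquad Q=\int_0^T\Big(\chi p^2+p^2-p+\frac12\Big)dt\ \ge\int_0^T\chi p^2dt+\frac T4 .
$$

By Eq. (13), $P$ is continuous and $-P''+\lambda^2P=\lambda^2Q$ on each waveguide. Its outward derivatives at $\alpha$ sum to $-2\varepsilon\lambda e^{\lambda T}g_\lambda\delta_{\alpha o}$.

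Let $\xi$ be the distance from $\alpha$, and put $\ell(\xi)=\sinh\lambda(1-\xi)/\sinh\lambda$. Solving on the four adjacent waveguides gives

$$
4\cosh\lambda\,P_\alpha-\sum_{\alpha'}P_{\alpha'}=\sinh\lambda\Big[2\varepsilon e^{\lambda T}g_\lambda\delta_{\alpha o}+\lambda\sum_{\alpha'}\int_0^1Q\,\ell\,d\xi\Big]. \tag{15}
$$

The right side is nonnegative and $P$ is bounded. Hence $P_\alpha\ge0$, and $P(\xi)\ge P_\alpha\ell(\xi)$ on each adjacent waveguide.

Suppose that $p=0$ for $t<x$ in the strip. There, the Cauchy–Schwarz inequality gives

$$
P^2\le\Big(\int_x^T\chi\,dt+T\Big)Q=\Big(\frac{\sinh\lambda(T-x)}\lambda+x\Big)Q\le\frac{e^{\lambda(T-x)}}\lambda Q .
$$

The last step uses $\lambda x\le\lambda(T-x)\le\frac12e^{\lambda(T-x)}$. Also $\ell\ge(1-\xi)e^{-\lambda\xi}$, so

$$
\int_0^1e^{\lambda\xi}\ell^3d\xi\ge\int_0^1(1-\xi)^{3+2\lambda}d\xi=\frac1{4+2\lambda}.
$$

For $0\le n<N$ and $|m|<M$, the two forward waveguides therefore contribute at least $\lambda^2e^{\lambda(n-T)}P_\alpha^2/(2+\lambda)$ to the bracket in Eq. (15).

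Let $b=\pi/2M$, and set $c_m=\cos bm$ for $|m|\le M$ and $c_m=0$ otherwise. Then $c_{m-1}+c_{m+1}\ge2c_m\cos b$ for all $m$, and the sum of $c_m$ over one level is at most $M$. Put $Y_n=e^{-\lambda T}\sum_mc_mP_{n,m}$. Summing Eq. (15) against $c_m$ and using Cauchy–Schwarz again, we obtain for every $n$

$$
4\cosh\lambda\,Y_n-2\cos b\,(Y_{n-1}+Y_{n+1})\ge\sinh\lambda\Big[2\varepsilon g_\lambda\delta_{n0}+\frac{\lambda^2e^{\lambda n}Y_n^2}{(2+\lambda)M}\mathbf 1_{0\le n<N}\Big].
$$

On bounded sequences, the inverse of the operator on the left has the positive kernel $e^{-\mu|n-n'|}/(4\cos b\sinh\mu)$, where $\cosh\mu=\cosh\lambda/\cos b$. Since $b^2\le\tanh\lambda/(4N)$ and $N\ge1/\lambda$,

$$
\mu-\lambda\le b^2\coth\lambda\le\frac1{4N},\qquad \cos b\sinh\mu=\sqrt{\sinh^2\lambda+\sin^2b}\le\sqrt2\sinh\lambda .
$$

As $e^{-1/4}/(4\sqrt2)>1/8$, the numbers $X_n=e^{\lambda n}Y_n$ satisfy, for $0\le n<N$,

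$$
X_n\ge Z_n:=\frac{\varepsilon g_\lambda}4+\kappa\sum_{n'=0}^nX_{n'}^2,\qquad \kappa=\frac{\lambda^2}{8(2+\lambda)M}.
$$

With $Z_{-1}=\varepsilon g_\lambda/4$, this gives $Z_n-Z_{n-1}\ge\kappa Z_nZ_{n-1}$, that is, $1/Z_{n-1}-1/Z_n\ge\kappa$. Summing yields $N\kappa<4/(\varepsilon g_\lambda)$. This contradicts Eq. (14), because $M\le(\pi+1)\sqrt{N\coth\lambda}$ and $32(\pi+1)<133$. ∎

Call a pulse of finite duration *compressive* if $\int ge^{-\lambda t}dt>0$ for some $\lambda>0$. This includes every pulse that begins with a compression and every pulse with positive net volume. For such a pulse, Eq. (14) holds with $N=O(\varepsilon^{-2})$, and the strip has aspect ratio $M/N=O(\varepsilon)$. By Theorem 1(i), the power $\varepsilon^{-2}$ cannot be improved for a shock born in the front layer of a smooth pulse. We have not optimized the constant $133$.

The bound also covers long waves. For $g(t)=g_0(t/L)$ with $g_0$ compressive and $L\ge1$, taking $\lambda\propto1/L$ gives $N=O(L^3/\varepsilon^2)$. This has the same order as the radial Burgers distance for the far field of that source, whose slope is of order $\varepsilon L^{-3/2}x^{-1/2}$.

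#### 2. Breaking distance of a ramp front

Now let $g$ be smooth for $t\ge0$, with $g(0)=0$ and $g'(0^+)=1$. A tone switched on at a zero crossing is an example. The sonic front then carries a jump in $p_t$, which we follow by the classical wavefront expansion [15]. Only the initial slope at the origin enters, so the result also applies to a prescribed pressure $\varepsilon g$.

Inside a waveguide, $u_-$ vanishes just behind the front, and Eq. (4) reads $\partial_xu_+=(1-\sigma)\partial_\tau u_+$ at fixed $\tau$. Differentiating at $\tau=0^+$ shows that the slope $A=p_t$ obeys $dA/dx=A^2$. One waveguide thus maps $A$ to $\Phi(A)=A/(1-A)$. At a junction, Eq. (5) averages the two arriving slopes. The junction slopes therefore satisfy exactly

$$
A_{n+1,m}=\tfrac12\big[\Phi(A_{n,m-1})+\Phi(A_{n,m+1})\big],\qquad A_{0,m}=\varepsilon\delta_{m0}. \tag{16}
$$

The same recursion was studied by Matsuya and Tokihiro [16] as a discretization of Fujita's equation [17].

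Let $N_\varepsilon$ be the first level at which $\max_mA_{n,m}\ge1$. The slope becomes infinite in the next waveguide. The recursion preserves evenness in $m$ and monotonicity in $|m|$, so the maximum lies on the diagonal, $|m|\le1$.

Write $\gamma_s(y)=(2\pi s)^{-1/2}e^{-y^2/2s}$. The radial Burgers equation, matched to the linear far field (12), predicts that the front breaks when $\int_0^s2\gamma_{s'}(0)\,ds'=1$. This gives $\varepsilon^2x=s_B=\pi/8$.

**Theorem 3.** *As $\varepsilon\to0$, $\varepsilon^2N_\varepsilon$ tends to the blow-up time $s_*$ of*

$$
W_s=\tfrac12W_{yy}+W^2,\qquad W|_{s=0}=2\delta(y). \tag{17}
$$

*Moreover, $1.2\,s_B\le s_*\le2\,s_B$.*

The proof is in Appendix C. If the source pressure initially rises at the rate $\dot p$, the breaking radius in physical units is asymptotically

$$
\frac{s_*}{\sqrt2\,d}\left(\frac{\varrho_0c_0^3}{\beta_0\,\dot p}\right)^2 .
$$

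The delay relative to the Burgers value comes from the junctions. They share the growing slope with neighboring waveguides, and an equation posed on a single ray omits this transfer.

## V. Conclusions

Near a diagonal of the square network, the front of a weak wave is governed by Eq. (6), with the error bound (9). The shocks predicted in Ref. [3] occur in the network itself, at arbitrarily small amplitude. For a ramp front, the breaking distance is between 20% and 100% longer than the radial Burgers value.

These results concern the lossless monomodal model. Theorem 1 covers a layer of fixed duration behind the sonic front, so it does not justify the cKdV solitons at a fixed angle from the diagonal. Theorem 2 excludes shock-free solutions but does not construct the solution after breaking. Theorem 3 describes the leading front, and we have not excluded earlier shocks farther behind it.

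## Appendix A: Linear response of the network

Consider $w_t+Jw_x=f$ with the junction conditions (5). We assume that $f$ is smooth in $t$, and that $w$ and $f$ vanish for $t<0$ and for $\tau<0$. We work in $0\le\tau\le\Theta_0$, $t\le S/\varepsilon^2$.

Functions of $k$ are regarded as step functions on unit cells, and $\|\cdot\|_q$ is the $L^q$ norm in $k$. We write $\langle t\rangle=1+|t|$ and $\rho(t)=\langle t\rangle^{-1/2}+\varepsilon|\log\varepsilon|$. Constants in $\lesssim$ do not depend on $\varepsilon$.

**Lemma 1.** *Let $q=2$ or $\infty$.*

*(a) We have*

$$
\|w(\cdot,x,t)\|_q\lesssim\varepsilon\langle t\rangle^{-\nu_q}+\int_0^t\langle t-t'\rangle^{-\nu_q}\|f_t(t')\|_{L^1}\,dt'. \tag{A1}
$$

*The $L^1$ norm is over the part of the network with $t'-x'\le t-x$. The first term is absent if $g=0$. For $w_-$, the exponent $\nu_q$ may be replaced by $\nu_q+\frac12$.*

*(b) Let $\|F(\cdot,x,\tau)\|_1\lesssim\varepsilon^2x^{-1/2}$ for $x>0$. Let $f_-=0$, and let $f_+$ be the cell average of $F$ in $k$ for $x\ge1$ and zero for $x<1$. Then, for $x\ge1$,*

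$$
\Big\|w_+-2\varepsilon\Gamma_xg-\int_0^x\Gamma_{x-x'}*F(x')\,dx'\Big\|_q+\|w_-\|_q\lesssim\varepsilon\rho(t)\langle t\rangle^{-\nu_q}. \tag{A2}
$$

*If $F=0$, then $\rho$ may be replaced by $\langle t\rangle^{-1/2}$, with no restriction on $t$.*

*Proof.* Let $f_{\alpha\alpha'}(t)$ be the integral of the forcing along the characteristic from $\alpha$ that reaches $\alpha'$ at time $t$. Then $I_{\alpha\alpha'}(t)=O_{\alpha\alpha'}(t-1)+f_{\alpha\alpha'}(t)$. Using Eq. (5) at both ends gives

$$
(1-z)O_{\alpha\alpha'}(t)=H_\alpha(t)-H_{\alpha'}(t-1)+f_{\alpha\alpha'}(t-1)-f_{\alpha'\alpha}(t). \tag{A3}
$$

Sum over $\alpha'$ and use $\sum O_{\alpha\alpha'}=2H_\alpha+2\varepsilon g\delta_{\alpha o}$. With each $H$ written as a function of its own retarded time,

$$
(1+z)H_{n,m}-\tfrac12\sum_\pm(H_{n-1,m\pm1}+zH_{n+1,m\pm1})=(1-z)\varepsilon g\delta_{\alpha o}+\tfrac12\sum_{\alpha'}\big[f_{\alpha'\alpha}(t)-f_{\alpha\alpha'}(t-1)\big]. \tag{A4}
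$$

The Green's function $G$ of the left side has Fourier transform in $m$ equal to $\Lambda^n/D$ for $n\ge0$ and $(z\Lambda)^{|n|}/D$ for $n\le0$, where

$$
D=\sqrt{(1-z)^2+4z\sin^2b},\qquad\Lambda=\frac{2\cos b}{1+z+D}.
$$

This follows from $(1+z)\Lambda=(1+z\Lambda^2)\cos b$ and $1+z-2z\Lambda\cos b=D$.

Only a bounded number of powers of $z$ matter. By Cauchy's formula it suffices to estimate on a small fixed circle in $z$. There $1+z+D=2+O(|z|\sin^2b)$, so $|\Lambda|\le e^{-cb^2}$ for $|b|\le\pi/2$. Also $\log\Lambda=-\frac12\mathcal Db^2+O(b^4)$ near $b=0$. Hence, for some $c>0$,

$$
\Big|\frac{\Lambda^n}D-\frac{e^{-n\mathcal Db^2/2}}{1-z}\Big|\lesssim(b^2+nb^4)e^{-cnb^2}.
$$

For $m\equiv n$ we have $G_{n,m}=\pi^{-1}\int_{-\pi/2}^{\pi/2}\Lambda^nD^{-1}e^{\mathrm imb}\,db$. Integrating the last bound, or using Parseval's identity when $q=2$, gives

$$
G_{n,m}=\frac2{1-z}\Gamma_n(m)+O(n^{-\nu_q-1/2})\quad\text{in }\ell^q_m,\qquad n\ge1. \tag{A5}
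$$

Moreover $\|\Gamma_s\|_q\lesssim s^{-\nu_q}$, and bounded shifts of $n$ or $m$ change $\Gamma_n$ by the error in Eq. (A5). Levels far ahead of the observation point do not contribute, because of the factor $z^{|n|}$.

Up to forcing terms from the same waveguide, Eq. (A3) gives $w_+=(H_\alpha-zH_{\alpha'})/(1-z)$ and $w_-=(H_\alpha-H_{\alpha'})/(1-z)$, where $\alpha$ is the junction that the wave leaves. The leading term of Eq. (A5) is thus retained in $w_+$ and cancels in $w_-$.

Since $f=0$ for $\tau<0$, each characteristic integral is bounded by $\iint|f_t|$ over its waveguide and the earlier times in the layer. For a waveguide at level $n'$, those times satisfy $t-t'=x-n'+O(1)$. Young's inequality now proves (a).

For (b), a forward integral $f_{\alpha\alpha'}$ enters Eq. (A4) with weight $\frac12$ at $\alpha'$ and weight $-\frac z2$ at $\alpha$. By Eq. (A5), its leading response is $\Gamma f_{\alpha\alpha'}$. Likewise the source gives $2\varepsilon\Gamma g$. The total error is at most a constant times

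$$
\varepsilon\langle t\rangle^{-\nu_q-1/2}+\varepsilon^2\int_0^{x+C}\langle x-x'\rangle^{-\nu_q-1/2}x'^{-1/2}dx'+\varepsilon^2\langle t\rangle^{-\nu_q}.
$$

The last term accounts for $x'<1$ and for $|x-x'|\le C$. Each term obeys the bound in Eq. (A2). ∎

## Appendix B: Proof of Theorem 1

We construct an approximate solution and estimate the error by energy, as in the lifespan theory of quasilinear waves [18]. We use the standard local theory of one-dimensional quasilinear hyperbolic systems [19]. When the boundary conditions give the outgoing invariants in terms of the incoming ones, smooth compatible data have a unique smooth local solution in their domain of determinacy. It continues while it stays small and its first derivatives stay bounded. Only finitely many waveguides are excited at any time, so this theory applies.

Write Eq. (4) as $u_t+Ju_x=\mathcal N(u)$, with $\mathcal N(u)=(1-\sigma(u))u_t$.

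**Approximate solution for (ii).** We work in the layer

$$
\tau\le\Theta_\varepsilon(t):=\Theta(\varepsilon^2t)-\varepsilon^{1/4}\min(1,\varepsilon t)^{1/2}.
$$

As $\Theta_\varepsilon$ decreases, Lemma 1 only uses values inside this layer. Put $\bar U=\varepsilon^2U(\varepsilon^2x,\varepsilon k,\tau)$ and $F=\bar U\bar U_\tau$, and let $w$ be the solution in Lemma 1(b). Time derivatives commute with the linear problem. Equations (7), (8), (A1) and (A2) give, for every $i$ and $q=2,\infty$,

$$
\|\partial_t^iw\|_q\lesssim\varepsilon\langle t\rangle^{-\nu_q},\qquad \|\partial_t^i[w-(\bar U,0)]\|_q\lesssim\varepsilon\rho\langle t\rangle^{-\nu_q}, \tag{B1}
$$

the second for $x\ge1$.

Now $\mathcal N(w)=(w_++w_-)w_t$ up to cubic terms, and cell averaging is a contraction in $L^1$ and $L^2$. By Hölder's inequality, the residual $\mathcal R=\mathcal N(w)-f$ satisfies

$$
\|\partial_t^i\mathcal R\|_{L^1}\lesssim\varepsilon^2\rho\langle t\rangle^{-1/2},\qquad\|\partial_t^i\mathcal R\|_{L^2}\lesssim\varepsilon^2\rho\langle t\rangle^{-3/4}. \tag{B2}
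$$

These norms are over the layer at time $t$. The part $x<1$ occurs only for bounded $t$ and contributes $O(\varepsilon^2)$.

**Energy estimate.** The error $e=u-w$ has zero initial data, obeys Eq. (5) with $g=0$, and solves

$$
\sigma(u)e_t+Je_x=[\sigma(w)-\sigma(u)]w_t+\mathcal R. \tag{B3}
$$

Assume that, up to some time,

$$
|\partial_t^ie|\le\varepsilon^{5/4}\langle t\rangle^{-1/2},\qquad i\le3. \tag{B4}
$$

No characteristic enters through the rear boundary provided $|\Theta_\varepsilon'|\ge1/\sigma-1=h+O(h^2)$. For $t<1/\varepsilon$ this holds because $|\Theta_\varepsilon'|\ge\frac12\varepsilon^{3/4}t^{-1/2}$. For $t\ge1/\varepsilon$ we have $|\Theta'_\varepsilon|=B\varepsilon t^{-1/2}$, and it follows from Eqs. (8), (B1) and (B4).

Let $E^2=\sum_{i\le6}\int\sigma(u)|\partial_t^ie|^2dx$, integrated over the layer. Apply $\partial_t^i$ to Eq. (B3), multiply by $\partial_t^ie$ and integrate. The junction terms cancel because $\sum O^2=\sum I^2$, and the rear boundary term is nonpositive.

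Each commutator term is a product of total order at most seven, so at most one factor of $e$ has order above three. Put the highest derivative of $e$ in $L^2$, and bound the other factors by Eqs. (B1) and (B4). This gives

$$
\frac{dE}{dt}\lesssim\varepsilon\langle t\rangle^{-1/2}E+\varepsilon^2\rho\langle t\rangle^{-3/4}.
$$

By Gronwall's inequality, $E\lesssim\varepsilon^2$ for $t\le S/\varepsilon^2$.

**Pointwise estimate.** Apply Eq. (A1) to $\partial_t^ie$ for $i\le3$. The forcing of $e$ is $\mathcal N(u)-\mathcal N(w)+\mathcal R$. Its time derivatives up to order four have $L^1$ norm

$$
\lesssim(\varepsilon\langle t\rangle^{-1/4}+E)E+\varepsilon^2\rho\langle t\rangle^{-1/2}.
$$

Consequently

$$
|\partial_t^ie|\lesssim\varepsilon^3\langle t\rangle^{1/4}+\varepsilon^2|\log\varepsilon|\langle t\rangle^{-1/2}\lesssim\varepsilon^{3/2}\langle t\rangle^{-1/2}.
$$

For small $\varepsilon$ this improves Eq. (B4), so the solution continues to $t=S/\varepsilon^2$. Equation (9) follows from Eq. (B1), $p=h+O(h^2)$ and $v=u_+-u_-$.

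**Proof of (i).** Repeat the argument with $f=0$ and $\Theta_\varepsilon=\Theta(\varepsilon^2t)$, and with $\varepsilon\langle t\rangle^{-1/2}$ on the right of Eq. (B4). Then $|u_\pm|\le C_0\varepsilon\langle t\rangle^{-1/2}$, where $C_0$ depends only on $g$ and $\Theta_0$. The choice $B=3C_0$ ensures the rear boundary condition.

Equation (B2) now holds with $\rho=1$. The two estimates above give $E\lesssim\varepsilon^2\langle t\rangle^{1/4}$ and $|\partial_t^ie|\lesssim\varepsilon^2$, uniformly in $S\le1$. This improves the assumed bound when $S$ is small.

Higher derivatives follow by induction. The energy of order $j\ge7$ needs pointwise bounds up to order $\lfloor(j+1)/2\rfloor\le j-3$, and Eq. (A1) supplies these from the energy of order $j-1$. One more use of Eq. (A1) gives, for all $i$,

$$
\|\partial_t^iu\|_q\lesssim\varepsilon\langle t\rangle^{-\nu_q},\qquad\|\partial_t^iu_-\|_q\lesssim\varepsilon\rho\langle t\rangle^{-\nu_q}.
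$$

Regard $U^\varepsilon=\varepsilon^{-2}u_+$ as a function of $(s,y,\tau)$. By Lemma 1(a), the forcing $\mathcal N(u)_-$ and the forcing in $x<1$ contribute $o(1)$ to it. By Lemma 1(b) with $F=\mathcal N(u)_+$, it satisfies Eq. (7) up to $o(1)$, with all $\tau$-derivatives, locally uniformly in $s>0$.

The right side of Eq. (7) is equicontinuous there, because the $L^1_y$ norms of $\partial_\tau^i(U^\varepsilon U^\varepsilon_\tau)$ are $O(s^{-1/2})$. The Arzelà–Ascoli theorem and dominated convergence yield a limit that solves Eq. (7), and Fatou's lemma gives Eq. (8). Starting from slightly larger $\Theta_0$ and $S$ includes the boundary of the region. ∎

## Appendix C: Proof of Theorem 3

We take $W$ to be the minimal nonnegative solution of

$$
W(s)=2\gamma_s+\int_0^s\gamma_{s-s'}*W(s')^2\,ds'. \tag{C1}
$$

Its blow-up time $s_*$ is the supremum of those $S$ for which $\sqrt s\,W$ is bounded on $(0,S]$. On such an interval $W\lesssim\gamma_s$, by Gronwall's inequality. We use the standard supersolution bound [20]

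$$
W(s+r)\le\frac{\gamma_r*W(s)}{1-\int_0^r\|\gamma_{r'}*W(s)\|_\infty dr'}, \tag{C2}
$$

which holds while the denominator is positive.

**Lower bound on $s_*$.** Let $\zeta=\sqrt{s/s_B}$ and $c=0.88\,\zeta$. We have

$$
\gamma_{s-s'}*\gamma_{s'}^2=(4\pi s')^{-1/2}\gamma_{s-s'/2}\le\big[4\pi s'(1-s'/2s)\big]^{-1/2}\gamma_s .
$$

Substituting $s'=r^2s$ shows that $2\gamma_s/(1-c)$ is a supersolution of Eq. (C1) as long as

$$
\int_0^1\frac{1-c}{(1-cr)^2}\,\frac{dr}{\sqrt{2-r^2}}\le0.88 .
$$

The first factor is a probability density whose distribution function $(1-c)r/(1-cr)$ decreases with $c$. The integral therefore increases with $c$.

At $c=\frac34$ the mean of $r^2$ is $\frac{16}{27}(\frac{15}4-4\ln2)<0.58$. By convexity in $r^2$, $(2-r^2)^{-1/2}\le2^{-1/2}+(1-2^{-1/2})r^2$, so the integral is below $0.878$. Thus $W\le8\gamma_s$ at $\zeta_1=0.75/0.88$. Equation (C2) continues $W$ to all $\zeta<\zeta_1+\frac14$, and $\zeta_1+\frac14>1.1$. Hence $s_*\ge1.2\,s_B$.

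**Upper bound on $s_*$.** Define $V=a\,e^{-y^2/2\beta}$ through a parameter $X>0$:

$$
s=\pi\int_0^XX'e^{-2X'}dX',\qquad a=\frac{2e^{2X}}{\pi X},\qquad\beta=\frac\pi2X^2e^{-2X}.
$$

Then $a_s/a=a-1/(2\beta)$ and $\beta_s=1-a\beta$. It follows that

$$
V_s-\tfrac12V_{yy}=a\Big(1-\frac{y^2}{2\beta}\Big)V\le V^2 .
$$

Also $V\to2\delta$ and $V=O(s^{-1/2})$ as $s\to0$. Gronwall's inequality for $\|(V-W)_+\|_1$ gives $V\le W$. Since $a\to\infty$ as $s\to\pi/4$, we obtain $s_*\le\pi/4=2s_B$.

**No breaking before $s_*$.** Write Eq. (16) as $A_{n+1}=\Pi\Phi(A_n)$, where $\Pi$ averages the two neighbors. Induction on $j$ gives the discrete form of Eq. (C2):

$$
A_{n+j}\le\frac{\Pi^jA_n}{1-\sum_{i<j}\|\Pi^iA_n\|_\infty}. \tag{C3}
$$

The bound on the central binomial coefficient gives $\|\Pi^iA\|_\infty\le(i+1)^{-1/2}\|A\|_{\ell^1}$.

Set $W^\varepsilon(s,y)=\varepsilon^{-2}A_{n,m}$ for $n=\lfloor s/\varepsilon^2\rfloor$ and $|y-\varepsilon m|<\varepsilon$. Fix $S<s_*$, and let $K=1+\sup_{s\le S}\|W(s)\|_1$. While $\|W^\varepsilon\|_1\le K$, the denominator in Eq. (C3) is at least $\frac12$ for $j\le(2K\varepsilon)^{-2}$. Starting from level zero, or from that many levels back, gives $\|A_n\|_\infty\lesssim\varepsilon\langle n\rangle^{-1/2}$.

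Now subtract Eq. (C1) from

$$
A_n=\Pi^nA_0+\sum_{i<n}\Pi^{n-i}\frac{A_i^2}{1-A_i}.
$$

By the de Moivre–Laplace theorem, the rescaled kernel of $\Pi^j$ converges to the heat kernel in $L^1$ and $L^\infty$. Thus $\Delta_\varepsilon=\|W^\varepsilon-W\|_1$ satisfies

$$
\Delta_\varepsilon(s)\le\eta_\varepsilon(s)+C\int_0^ss'^{-1/2}\Delta_\varepsilon(s')\,ds',
$$

where $\eta_\varepsilon$ is bounded and tends to zero locally uniformly on $(0,S]$. Gronwall's inequality gives $\int s^{-1/2}\Delta_\varepsilon\,ds\to0$ and $\Delta_\varepsilon(s)\to0$.

Both masses start at $2$, and their difference is at most $C\int s^{-1/2}\Delta_\varepsilon\,ds+o(1)$. The bound $K$ is therefore never reached. Hence $W^\varepsilon(s)\to W(s)$ in $L^1$ for every $0<s<s_*$, and $\liminf\varepsilon^2N_\varepsilon\ge s_*$.

**No survival beyond $s_*$.** For $n+j\le N_\varepsilon$, put $B_i=(\Pi^{j-i}A_{n+i})_m$. Convexity of $\Phi$ gives $B_{i+1}\ge\Phi(B_i)$. If $B_0>0$, this means $1/B_{i+1}\le1/B_i-1$. In all cases, then, $\Pi^jA_n\le1/j$.

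Suppose that $\varepsilon^2N_\varepsilon\ge s_*+2r_0$ along a sequence, for some $r_0>0$. Passing to the limit gives $\gamma_{r_0}*W(s)\le1/r_0$ for all $s<s_*$. For $r\le r_0$ we have $\gamma_r\le\sqrt{r_0/r}\,\gamma_{r_0}$, and so $\|\gamma_r*W(s)\|_\infty\le(r_0r)^{-1/2}$.

Equation (C2) then continues $W$ from every $s<s_*$ to $s+r_0/16$, contradicting the definition of $s_*$. Hence $\varepsilon^2N_\varepsilon\to s_*$. ∎

## References

[1] N. Sugimoto, M. Masuda, J. Ohno and D. Motoi, Phys. Rev. Lett. **83**, 4053 (1999).

[2] D. I. Ketcheson and R. J. LeVeque, arXiv:1105.2892; D. I. Ketcheson and M. Quezada de Luna, arXiv:1909.04937.

[3] I. Ioannou Sougleridis, O. Richoux, V. Achilleos, G. Theocharis and D. J. Frantzeskakis, "Anisotropic cylindrical waves in a square lattice of acoustic waveguides," arXiv:2606.15428.

[4] C. Depollier, J. Kergomard and J. C. Lesueur, J. Sound Vib. **142**, 153 (1990).

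[5] Yu. A. Stepanyants, Wave Motion **3**, 335 (1981).

[6] I. Ioannou Sougleridis *et al.*, "Ring-shaped linear waves and solitons in a square lattice of acoustic waveguides," arXiv:2404.18966.

[7] T. Dohnal, A. Lamacz and B. Schweizer, arXiv:1401.7839; A. Lamacz and B. Schweizer, arXiv:1905.07294.

[8] J. Hornick, D. E. Pelinovsky and G. Schneider, arXiv:2409.02793.

[9] C. Chong, P. G. Kevrekidis, G. Biondini and W. Reichel, arXiv:2606.30353; S. Yang and W. Sun, arXiv:2607.23932.

[10] E. A. Zabolotskaya and R. V. Khokhlov, Sov. Phys. Acoust. **15**, 35 (1969).

[11] M. Escobedo, J. L. Vázquez and E. Zuazua, Trans. Amer. Math. Soc. **343**, 829 (1994).

[12] H. Cohn, N. Elkies and J. Propp, Duke Math. J. **85**, 117 (1996).

[13] T. C. Sideris, Commun. Math. Phys. **101**, 475 (1985).

[14] S. Kaplan, Commun. Pure Appl. Math. **16**, 305 (1963).

[15] G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, 1974), Ch. 5.

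[16] K. Matsuya and T. Tokihiro, arXiv:1003.0721.

[17] H. Fujita, J. Fac. Sci. Univ. Tokyo Sect. I **13**, 109 (1966).

[18] L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations* (Springer, 1997), Ch. 6.

[19] T.-T. Li and W.-C. Yu, *Boundary Value Problems for Quasilinear Hyperbolic Systems* (Duke University, 1985).

[20] F. B. Weissler, Israel J. Math. **38**, 29 (1981).
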